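# Large deviations for the drift estimator of an arbitrary linear diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a full large deviation principle (LDP) for the maximum likelihood estimator of the drift matrix of an Ornstein–Uhlenbeck process, in every dimension and with no assumption on the matrix. When the explosive eigenvalues are simple, the rate function is an explicit minimum over solutions of a Lyapunov equation with a rank-one right-hand side. We also treat an unknown shift, and least squares for Gaussian vector autoregressions of any order, unit roots included.

## 1. Introduction and results

Let $W$ be a standard Brownian motion in $\mathbb R^d$, and let
$$dX_t=AX_t\,dt+dW_t,\qquad X_0=x_0.\tag{1}$$
Any known nondegenerate diffusion matrix reduces to this case. Writing $*$ for the transpose, the maximum likelihood estimator of $A$ is
$$\hat A_T=\Big(\frac1T\int_0^T dX_t\,X_t^*\Big)S_T^{-1},\qquad S_T=\frac1T\int_0^TX_tX_t^*\,dt .$$

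### Previous results

For $d=1$, the LDP is due to Florens-Landais and Pham [10] when $A<0$, and to Bercu, Coutin and Savy [2] when $A\ge0$. Sharp asymptotics appear in [2, 6]. Bercu and Richou [4, 5] avoided the non-steepness of the cumulant generating function by treating $X_T/\sqrt T$ as a separate variable, an idea we keep. They also allowed an unknown shift when $A<0$. For scalar first-order autoregressions, see [1, 3].

For higher dimension or order, the known results include:

- moderate deviations for stable models [14];
- large deviation upper bounds [7, 15];
- an LDP for a single real quadratic functional of a stable Gauss–Markov chain [16];
- finite-time error bounds that do not identify the exponential rate [12, 13].

To my knowledge, no full LDP for $\hat A_T$ was known for any $d\ge2$, even for stable $A$. The same holds for least squares in autoregressions of order at least two.

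### Notation

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|_p$ for the norm of $L^p(\mathbb R_+)$, and $U^\delta$ for the open $\delta$-neighbourhood of a set $U$. Matrix inequalities are between quadratic forms. A matrix is *stable* if all its eigenvalues have negative real part.

Let $E_0$ and $E_+$ be the real spectral subspaces of $A$ for the eigenvalues with zero and positive real part. Write $E_+=\bigoplus_jE_j$, where $E_j$ belongs to one real eigenvalue or one conjugate pair, with real part $a_j>0$. Let $\pi,\pi_j$ be the spectral projections onto $E_+,E_j$, and put $h_+=\operatorname{tr}(A|_{E_+})$.

A *pair* $(D,x)$ consists of a stable matrix $D$ and a vector $x$. To a pair we attach
$$S=\int_0^\infty e^{tD}(I+xx^*)e^{tD^*}dt,\qquad C=-D-S^{-1},\qquad J=\operatorname{tr}A+\tfrac12|(D+A)S^{1/2}|^2.$$

Put $\mathcal B_T=\{y\in E_+:|\pi_jy|\le e^{a_jT}\text{ for all }j\}$. For a semialgebraic set $\mathcal E\subset E_+$, define
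$$h(\mathcal E)=\lim_{T\to\infty}\frac1T\log\operatorname{vol}_{E_+}\big((\mathcal E\cap\mathcal B_T)^1\big).$$
The limit exists by Lemma 7. We have $h(\emptyset)=-\infty$, and $0\le h\le h_+$ otherwise. If $E_+=\{0\}$, volume means counting measure. For a semialgebraic set $U$ of matrices, let
$$\mathcal E(U,r)=\{\pi x:(D,x)\text{ is a pair with }C\in U,\ J<r\},\qquad \Phi(U)=\inf_r\{r-h(\mathcal E(U,r))\}.$$
The set $\mathcal E(U,r)$ is semialgebraic by the Tarski–Seidenberg theorem, because $S$ is rational in $(D,x)$.

### New results

**Theorem 1.** *For every real $d\times d$ matrix $A$ and every $x_0$, the estimator $\hat A_T$ satisfies an LDP with speed $T$ and good rate function*
$$\mathcal I_A(C)=\sup_{\delta>0}\Phi(\{C\}^\delta).$$

Let $C_V$ denote the compression of a matrix $C$ to $V^\perp$. Operators on $V^\perp$ are extended by zero on $V$.

**Theorem 2.** *Suppose that the eigenvalues of $A$ with positive real part, if any, are algebraically simple. Then*
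$$\mathcal I_A(C)=\min\Big\{\tfrac12\operatorname{tr}\big((C-A)S(C-A)^*\big)+\tfrac12x^*S^{-1}x\Big\}.\tag{2}$$
*The minimum is over $A$-invariant subspaces $V\subset E_0\oplus E_+$ on which $C=A$, vectors $x\in V^\perp$, and operators $S>0$ on $V^\perp$ such that*
$$C_VS+SC_V^*+I=xx^*\quad\text{on }V^\perp.$$
*It equals $+\infty$ if there is no such triple. For stable $A$, only $V=\{0\}$ occurs.*

**Theorem 3.** *Let $A$ be invertible and $dX_t=(AX_t+\gamma)dt+dW_t$. The joint maximum likelihood estimator of $(A,\gamma)$ satisfies an LDP with good rate function*
$$(C,g)\longmapsto\mathcal I_A(C)+\inf\{\tfrac12|Am+\gamma|^2:\ Cm+g=0\}.$$

The case $d=1$, $A<0$ is Theorem 2.1 of [4].

**Corollary 4.**

(a) *Let $A$ be as in Theorem 2 and let $C$ be stable. Put*
$$\Sigma=\int_0^\infty e^{tC}e^{tC^*}dt,\qquad O=\int_0^\infty e^{tC^*}(C-A)^*(C-A)e^{tC}dt.$$
*Then $\mathcal I_A(C)$ is at most the relative entropy rate $\frac12|(C-A)\Sigma^{1/2}|^2$, with equality if and only if $O\le\Sigma^{-1}$.*

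(b) *If all eigenvalues of $A$ are simple and have positive real part, then for all small $\varepsilon>0$,*
$$\lim_{T\to\infty} \frac1T\log\mathbb P(|\hat A_T-A|>\varepsilon)=-\min_j a_j\dim E_j .$$

(c) *If $A$ is similar to a single Jordan block with eigenvalue $a>0$, the same limit equals $-a/d$.*

For $d=1$, part (a) gives both known thresholds, $C\le A/3$ for $A<0$ and $C\le -A$ for $A>0$.

In discrete time, let $X_k=\sum_{j=1}^pA_jX_{k-j}+\xi_k$ for $k\ge1$, with $X_k=0$ for $k\le0$ and $\xi_k$ independent $\mathcal N(0,I_d)$. Let $\hat\theta_n$ be the least squares estimator of $\theta=(A_1,\dots,A_p)$. Write $\mathcal C_\vartheta$ for the companion matrix of $\vartheta\in\mathbb R^{d\times dp}$, and $e:\mathbb R^d\to\mathbb R^{dp}$ for the inclusion of the first block.

**Theorem 5.** *If $\mathcal C_\theta$ has spectral radius at most one, then $\hat\theta_n$ satisfies an LDP with speed $n$. Its rate function is good, and is the lower semicontinuous envelope of*
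$$\vartheta\mapsto\inf\ \tfrac12\Big\{|(\vartheta-\theta)S^{1/2}|^2+\log(1+x^*S^{-1}x)+\operatorname{tr}w-d-\log\det w\Big\}.\tag{3}$$
*The infimum is over $S>0$, $w>0$ and $x$ with $\mathcal C_\vartheta S\mathcal C_\vartheta^*+ewe^*=S+xx^*$.*

**Method.** The drift estimated from the *time-reversed* path is always stable, whatever $A$ is. Given $X_T$, we therefore only need to tilt towards stable processes running backwards from $X_T$, and steepness plays no role. The term $h$ counts the endpoints compatible with a given deviation.

## 2. Preliminaries

A pair satisfies $DS+SD^*+I+xx^*=0$, or equivalently
$$CS+SC^*+I=xx^*.\tag{4}$$
Conversely, by Lyapunov's theorem, every solution of (4) with $S>0$ comes from the pair $(-C-S^{-1},x)$. Put
$$P=S^{-1},\quad R=S^{-1/2},\quad u=Rx,\quad B=RAR^{-1},$$
$$M=(C-A)S^{1/2},\qquad N=(D+A)S^{1/2}=-M-R.$$
Multiplying (4) by $R$ on both sides, and then taking the trace, gives
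$$B+B^*+RM+M^*R+R^2=uu^*,\qquad J=\tfrac12|M|^2+\tfrac12|u|^2.\tag{5}$$

**Lemma 6.** *On $\{J\le r\}$, the quantities $M,u,R,N,C,D,B$ are bounded.*

*Proof.* By (5), $M$ and $u$ are bounded. The trace of (5) reads $|R|^2=|u|^2-2\operatorname{tr}A-2\operatorname{tr}(RM)$, which bounds $R$. This bounds $N$, $C=A+MR$, $D$ and $B+B^*$. Finally, $|B|^2=\frac12|B+B^*|^2-\operatorname{tr}(A^2)$. ∎

The quantities $S$ and $x$ need not be bounded.

**Lemma 7.** *The limit $h(\mathcal E)$ exists, and $h(\mathcal E\cup\mathcal E')=\max(h(\mathcal E),h(\mathcal E'))$.*

*Proof.* The bounded sets $(\mathcal E\cap\{|\pi_jy|\le\rho_j\ \forall j\})^1$ form a semialgebraic family. By Comte, Lion and Rolin [8], the volume of the members of such a family is a polynomial in globally subanalytic functions of the parameters and their logarithms. Hence, for $\mathcal E\ne\emptyset$, the function whose limit defines $h$ is definable in $\mathbb R_{\mathrm{an},\exp}$. This structure is o-minimal [11], so the function is eventually monotone. It is also bounded for large $T$. The second claim follows from monotonicity and subadditivity of volume. ∎

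## 3. Time reversal and the upper bound

Let $Y_t=X_{T-t}$. Stochastic integrals are understood as almost sure limits of dyadic Riemann sums. The quadratic variation gives $\int dY\,Y^*=-\int dX\,X^*-TI$. So the drift estimator of $Y$ is
$$\hat D=-\hat A_T-S_T^{-1}.$$
With $\hat x=X_T/\sqrt T$, Itô's formula gives
$$\hat DS_T+S_T\hat D^*+I+\hat x\hat x^*-x_0x_0^*/T=0.\tag{6}$$
For $T>|x_0|^2$, it follows that $\hat D$ is stable. We use hats for the quantities attached to the pair $(\hat D,\hat x)$. By (6),
$$(1-|x_0|^2/T)\hat S\le S_T\le\hat S .\tag{7}$$
In particular, $\hat A_T=\hat C+O(1/T)$ on $\{\hat J\le r\}$.

Let $q_T^K$ be the transition density of the Ornstein–Uhlenbeck process with drift matrix $K$. Let $Q_z^K$ be the law of its bridge $Y$ from $z$ to $x_0$ in time $T$, multiplied by $q_T^K(z,x_0)$. Girsanov's formula for bridges reads
$$\frac{dQ_z^K}{dQ_z^0}=\exp\Big(T\operatorname{tr}(KS_T\hat D^*)-\frac T2\operatorname{tr}(KS_TK^*)\Big).\tag{8}$$
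To obtain it, apply Girsanov's theorem on $[0,t]$ and let $t\uparrow T$. Both bridges are semimartingales on $[0,T]$, and $q^K_{T-t}(Y_t,x_0)/q^0_{T-t}(Y_t,x_0)\to1$ under both.

Reversing a Brownian bridge exchanges its endpoints. Substituting $\hat A_T=-\hat D-S_T^{-1}$ in the Girsanov density of (1), we obtain for every event $E$
$$\mathbb P(E)=e^{-T\operatorname{tr}A}\int_{\mathbb R^d}Q_z^{-A}(E)\,dz.\tag{9}$$

**Proposition 8.** *For every $r$, every semialgebraic $U$ and every $\delta>0$,*
$$\limsup\frac1T\log\mathbb P(\hat J\ge r)\le h_+-r,\qquad \limsup\frac1T\log\mathbb P(\hat A_T\in U)\le-\Phi(U^\delta).$$

*Proof.* Regard $W_t=X_t-x_0-\int_0^tAX_s\,ds$ as a function of the path. The event $G_T=\{\sup_{t\le T}|W_t|\le T^2\}$ has superexponentially small complement. Apply variation of constants forwards to $(I-\pi)X$ and backwards to $\pi X$, and integrate by parts. On $G_T$, for some fixed $k$ and large $T$,
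$$\sup_{t\le T}|X_t-e^{(t-T)A}\pi X_T|\le T^k.\tag{10}$$
Take $t=T$ and $t=0$. For every $\varepsilon>0$ and large $T$, the endpoint $z=X_T$ then satisfies
$$|(I-\pi)z|\le T^k,\qquad \pi z/\sqrt T\in\mathcal B_{(1+\varepsilon)T}.\tag{11}$$

Fix $z$ and put $l=2k+1$. Define the deterministic matrix
$$H=T^{-l}\Big(I+\frac1T\int_0^T(e^{-tA}\pi z)(e^{-tA}\pi z)^*dt\Big).$$
By (10), on $G_T$ we have $T^{-l}I\le H\le I+S_T$ and $S_T\le T^{2l}H$.

We now use the classical method of mixtures. Let $K=-A+\Xi H^{-1/2}$, where $\Xi$ has independent standard normal entries, and put $\Delta=\hat D+A$. By (8), the average of $dQ_z^K/dQ_z^{-A}$ over $\Xi$ is
$$\det(I+TH^{-1}S_T)^{-d/2}e^{T\Psi},\qquad \Psi=\tfrac12\operatorname{tr}\big(\Delta S_T(S_T+H/T)^{-1}S_T\Delta^*\big).$$
Since $e^{tK}e^{tK^*}\ge e^{-2t|K|}I$, the mass of $Q_z^K$ is at most $c(1+|K|)^{d/2}$ for $T\ge1$. Therefore
$$\int_{G_T}e^{T\Psi}\,dQ_z^{-A}\le T^{c},\quad\text{uniformly in }z.$$

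We bound $\Psi$ from below on $G_T$ in two cases.

- If $S_T\ge T^{-1/2}I$, then $H/T\le2T^{-1/2}S_T$. By (7), $\Psi\ge(1-o(1))(\hat J-\operatorname{tr}A)$.
- Otherwise, let $v$ be a unit eigenvector of $S_T$ with eigenvalue below $T^{-1/2}$. By (6), $2v^*\Delta S_Tv\le-1+o(1)$. Cauchy–Schwarz gives $2\Psi\ge|\Delta S_Tv|^2/v^*(S_T+H/T)v\ge c\sqrt T$.

Markov's inequality now yields, for fixed $r$ and uniformly in $z$,
$$e^{-T\operatorname{tr}A}Q_z^{-A}(G_T,\ \hat J\ge r)\le e^{-Tr+o(T)}.\tag{12}$$
Integrating over the set (11) proves the first claim.

If $\hat A_T\in U$ and $r-\varepsilon\le\hat J<r$, then also $\pi z/\sqrt T\in\mathcal E(U^\delta,r)$ for large $T$. By (9), (11) and (12), the intersection of this event with $G_T$ has probability at most
$$\exp\big\{T\big[-r+\varepsilon+(1+\varepsilon)h(\mathcal E(U^\delta,r))\big]+o(T)\big\}.$$
Sum over $r\in\varepsilon\mathbb N$ up to a large cutoff, and use the first claim beyond the cutoff. Then let $\varepsilon\to0$. ∎

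## 4. Creating a spectral gap

The lower bound needs laws of large numbers that are uniform over exponentially many endpoints. We must therefore move the spectrum of $D$ away from the imaginary axis, without any bound on $x$.

**Lemma 9.** *Let $g(t)=v^*e^{tD}w$, where $D$ is of size at most $d$ and ranges over a bounded set. The following hold with constants independent of $v$ and $w$.*

1. *$\max_{j\le d}|g^{(j)}(0)|\le c\|g\|_{L^2[0,1]}$.*
2. *If the eigenvalues of $D$ have real part at most $-\rho<0$, then $|g(t)|\le c_\rho e^{-\rho t/2}\|g\|_2$.*
3. *If $D$ is stable, then $\|g\|_\infty^2\le2|\operatorname{tr}D|\,\|g\|_2^2$.*

*Proof.* The function $g$ solves the scalar differential equation given by the characteristic polynomial of $D$. The $L^2[0,1]$ norm is a norm on the Cauchy data, and it depends continuously on the coefficients. Compactness gives (1), and (2) follows.

For (3), restrict $D$ to the cyclic subspace of $w$, which does not increase $|\operatorname{tr}D|$. The matrix $G=\int_0^\infty e^{tD}ww^*e^{tD^*}dt$ is then invertible, and its Lyapunov equation gives $w^*G^{-1}w=-2\operatorname{tr}D$. Hence $g(0)^2\le(w^*G^{-1}w)(v^*Gv)=2|\operatorname{tr}D|\|g\|_2^2$. Apply this to the translates of $g$. ∎

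**Lemma 10.** *Let $(D,x)$ be a pair, and let $\phi$ be a linear surjection whose kernel $L$ is $D$-invariant. Put $P^\phi=\phi^*(\phi S\phi^*)^{-1}\phi$. Then $S^{1/2}(P-P^\phi)S^{1/2}$ is an orthogonal projection, and*
$$\operatorname{tr}\big((P-P^\phi)(I+xx^*)\big)=-2\operatorname{tr}(D|_L).$$

*Proof.* The matrix $S^{1/2}P^\phi S^{1/2}$ is symmetric and idempotent. Write $\phi D=\bar D\phi$. The Lyapunov equation gives $\operatorname{tr}(P(I+xx^*))=-2\operatorname{tr}D$ and $\operatorname{tr}(P^\phi(I+xx^*))=-2\operatorname{tr}\bar D$. Subtract. ∎

The next lemma is the low-gain feedback of control theory [17].

**Lemma 11.** *Let $D$ act on $L\neq\{0\}$ with purely imaginary spectrum, and let $\eta>0$. There is an operator $K$ on $L$ such that $D+K$ is stable, $|K|\le\eta$, $\operatorname{tr}(D+K)=-\eta$, and $\|Ke^{t(D+K)}\|_2^2\le\eta$.*

*Proof.* Put $\alpha=\eta/(2\dim L)$. Let $G>0$ solve $(D+\alpha I)G+G(D+\alpha I)^*=I$, and set $K=-G^{-1}$. Then $\operatorname{tr}G^{-1}=\eta$ and $(D+K)G+G(D+K)^*\le-I$. So $D+K$ is stable, and the last norm squared is at most $\operatorname{tr}(KGK)=\eta$. ∎

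**Proposition 12.** *Given $r$ and $\varepsilon>0$, there is a compact set $\mathcal K$ of stable matrices with the following property. For every pair $(D,x)$ with $J\le r$, there is a pair $(D',x')$ with*
$$D'\in\mathcal K,\qquad|C'-C|<\varepsilon,\qquad J'<J+\varepsilon,\qquad|\pi(x'-x)|<1.$$

*Proof.* Take any sequence of pairs $(D_n,x_n)$ with $J_n\le r$. It suffices to construct such $(D_n',x_n')$ along a subsequence, with $D_n'$ converging to a stable matrix. By Lemma 6 we may assume $D_n\to D$.

Let $L$ be the spectral subspace of $D$ for its imaginary eigenvalues, with spectral projection $\sigma$. If $L=\{0\}$ there is nothing to do. Otherwise, split $\mathbb R^d=L_n\oplus F_n$ into spectral subspaces of $D_n$, with projections $\sigma_n\to\sigma$ and $\phi_n=I-\sigma_n$. We view $\phi_n$ as a map onto $F_n$.

Since $\operatorname{tr}(D_n|_{L_n})\to0$, Lemma 10 gives $P_n-P_n^{\phi_n}\to0$. Hence $R_n\sigma_n\to0$. As $D_n+A=N_nR_n$, it follows that
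$$D=-A\quad\text{on }L.\tag{13}$$
Take $K$ from Lemma 11 for $D|_L$, with $\eta$ small. Let $\phi_n'$ be the projection onto $F_n$ along $L$, so that $\phi_n'-\phi_n\to0$. Define
$$D_n'=D_n\ \text{on }F_n,\qquad D_n'=D+K\ \text{on }L,\qquad x_n'=\phi_nx_n.$$
Then $D_n'\to D+K\sigma$, which is stable.

*The matrix $C$.* We have
$$\phi_n'S_n'\phi_n'^*=\int_0^\infty e^{tD_n}(\phi_n'\phi_n'^*+x_n'x_n'^*)e^{tD_n^*}dt.$$
The same formula with $\phi_n\phi_n^*$ in place of $\phi_n'\phi_n'^*$ gives $\phi_nS_n\phi_n^*$. These two forms on $F_n$ are bounded below, and their ratio tends uniformly to one. Hence $(P_n')^{\phi_n'}-P_n^{\phi_n}\to0$. Lemma 10 also gives $|P_n'-(P_n')^{\phi_n'}|\le2\eta$. Thus $\limsup|C_n'-C_n|=O(\eta)$.

*The cost.* Let $[I,x]$ denote the identity matrix with $x$ appended as a column. Then $|N_n|=\|f_n+s_n\|_2$, where
$$f_n(t)=(D_n+A)e^{tD_n}\phi_n[I,x_n],\qquad s_n(t)=(D_n+A)e^{tD_n}\sigma_n[I,x_n].$$
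By Lemma 9, $\|f_n\|_1\le c\|f_n\|_2$ and $\|s_n\|_\infty\le o(1)\|s_n\|_2$. So $f_n$ and $s_n$ are asymptotically orthogonal, and
$$\|f_n\|_2^2+\|s_n\|_2^2=|N_n|^2+o(1),\qquad\|s_n\|_\infty\to0.$$
By (13),
$$(D_n'+A)e^{tD_n'}[I,x_n']=(D_n+A)e^{tD_n}[\phi_n',x_n']+Ke^{t(D|_L+K)}[I-\phi_n',0].$$
The first term differs from $f_n$ by $o(1)$ in $L^2$. Hence $|N_n'|\le|N_n|+O(\sqrt\eta)+o(1)$. We fix $\eta$ so small that the required bounds on $C_n'$ and $J_n'$ hold for large $n$.

*The endpoint.* Put $w_n=x_n-x_n'=\sigma_nx_n$. Lemma 9(1), applied to the last column of $s_n$, gives $(D_n+A)D_n^jw_n\to0$ for $j\le d$. By induction, $D_n^jw_n-(-A)^jw_n\to0$ for $j\le d$.

Let $p_n$ be the characteristic polynomial of $D_n|_{L_n}$. Since $p_n(D_n)w_n=0$, we get $p_n(-A)w_n\to0$. The roots of $p_n$ approach the imaginary axis, so $p_n(-A)$ has a bounded inverse on $E_+$. Therefore $\pi w_n\to0$. ∎

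## 5. The lower bound

**Lemma 13.** *Fix $r$, $\varepsilon,\delta>0$ and a compact set $\mathcal K$ of stable matrices. Uniformly over pairs with $D\in\mathcal K$, $J\le r$ and $\pi x\in\mathcal B_{(1-\varepsilon)T}$,*
$$e^{-T\operatorname{tr}A}\,Q^{-A}_{\sqrt Tx}\big(|\hat A_T-C|<\delta,\ |W_T|<\delta T\big)\ge e^{-TJ-o(T)}.$$

*Proof.* All estimates below are uniform over these pairs. Put $f(t)=e^{tD}x$. Since $\int_0^\infty ff^*\le S$, we have $\|Rf\|_2^2\le d$. Lemma 9(2) then gives $|Rf(t)|\le ce^{-\rho t}$ for some $\rho>0$. The function $g=f'+Af=NRf$ obeys a bound of the same form. Variation of constants gives
$$f(t)=e^{-tA}\pi x+\int_0^te^{(s-t)A}\pi g(s)\,ds-\int_t^\infty e^{(s-t)A}(I-\pi)g(s)\,ds.$$
So $f(T)$ is exponentially small in $T$. In particular, $\int_T^\infty|f|^2\to0$, and the mass $q_T^D(\sqrt Tx,x_0)$ is bounded below.

We work under the normalised bridge $Q^D_{\sqrt Tx}$. Let $\beta$ be a Brownian motion, let $dZ=DZ\,dt+d\beta$ with $Z_0=0$, and put $\Sigma_t=\operatorname{Cov}(Z_t)$. By Gaussian conditioning, the bridge can be realised as
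$$Y_t=\sqrt Tf(t)+Z_t+\Sigma_te^{(T-t)D^*}\zeta,\qquad \zeta=\Sigma_T^{-1}\big(x_0-\sqrt Tf(T)-Z_T\big)=O_P(1).$$
It satisfies $dY_t-DY_t\,dt=d\beta_t+e^{(T-t)D^*}\zeta\,dt$.

The covariances of $Z$ decay exponentially, uniformly on $\mathcal K$. Hence $T^{-1}\int_0^TZZ^*\to\Sigma_\infty$ in probability, and $\int_0^TZ=O_P(\sqrt T)$. The bound on $Rf$ gives $\int_0^TRfZ^*=O_P(1)$. The last term of $Y$ has $L^2$ norm $O_P(1)$. Since $S=\Sigma_\infty+\int_0^\infty ff^*$ and $R$ is bounded, we conclude that
$$RS_TR\to I\quad\text{in probability}.$$
Next, apply the Itô isometry to the $d\beta$ integrals, with $\zeta$ factored out, and Cauchy–Schwarz to the $dt$ integral. This gives
$$(\hat D-D)S_TR=\frac1T\int_0^T(dY-DY\,dt)(RY)^*=O_P(T^{-1/2}).$$
Thus $(\hat D-D)R^{-1}\to0$. It follows that $\hat A_T-C\to0$ and $|(\hat D+A)S_T^{1/2}|^2-|N|^2\to0$ in probability. Moreover,
$$W_T=-\int_0^T(dY-DY\,dt)-N\int_0^TRY\,dt=O_P(\sqrt T).$$
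Finally, completing the square in (8) gives $dQ_z^{-A}/dQ_z^D\ge\exp(-\frac T2|(\hat D+A)S_T^{1/2}|^2)$. The lemma follows. ∎

**Proposition 14.** *For semialgebraic $U$ and $\delta>0$,*
$$\liminf\frac1T\log\mathbb P\big(\hat A_T\in U^\delta,\ |W_T|<\delta T\big)\ge-\Phi(U).$$

*Proof.* Fix $r$ with $\mathcal E=\mathcal E(U,r)\neq\emptyset$, and a small $\varepsilon<\delta/3$. A maximal $5$-separated subset of $\mathcal E\cap\mathcal B_{(1-2\varepsilon)T}$ has $\exp((1-2\varepsilon)Th(\mathcal E)+o(T))$ points. For each such point $y$, Proposition 12 gives a pair $(D',x')$ with
$$D'\in\mathcal K,\qquad C'\in U^\varepsilon,\qquad J'<r+\varepsilon,\qquad|\pi x'-y|<1.$$

If $|x''-x'|\le\eta\le1$, the forms $I+x''x''^*$ and $I+x'x'^*$ agree within a factor $1+2\eta$. So do the matrices $S$ of the pairs $(D',x'')$ and $(D',x')$. By Lemma 6, for a small fixed $\eta$, all these pairs satisfy $C''\in U^{2\varepsilon}$, $J''<r+2\varepsilon$ and $|\pi x''-y|<2$.

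The $\eta$-balls around the points $x'$ are therefore disjoint. For large $T$, Lemma 13 applies throughout them. By (9), the lower limit is at least $(1-2\varepsilon)h(\mathcal E)-r-2\varepsilon$. Let $\varepsilon\to0$ and optimise over $r$. ∎

**Proof of Theorem 1.** By Propositions 8 and 14, the upper and lower exponential rates of $\mathbb P(|\hat A_T-C|<\delta)$ both tend to $-\mathcal I_A(C)$ as $\delta\to0$. This gives a weak LDP with the lower semicontinuous rate $\mathcal I_A$ [9, Theorem 4.1.11]. Lemma 6, (7) and the first part of Proposition 8 give exponential tightness. Hence the full LDP holds and the rate function is good [9, Lemma 1.2.18]. ∎

## 6. Evaluating the rate function

### Proof of Theorem 2

Call a triple $(V,S,x)$ as in Theorem 2 *admissible for $C$*. Its *cost* is the expression in (2). With $D=-C-S^{-1}$, the identity $x^*S^{-1}x=2\operatorname{tr}C_V+\operatorname{tr}S^{-1}$ gives
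$$\text{cost}=\operatorname{tr}A_V+\tfrac12|(D+A)S^{1/2}|^2.\tag{14}$$

**Step 1: if $\mathcal I_A(C)<\infty$, some admissible triple has cost at most $\mathcal I_A(C)$.**

Choose $r_n$ with $r_n-h(\mathcal E(\{C\}^{1/n},r_n))<\mathcal I_A(C)+1/n$. Partition this set $\mathcal E$ according to $\Lambda=\{j:|\pi_jy|>n\}$. The piece indexed by $\Lambda$ has $h\le h_\Lambda:=\sum_{j\in\Lambda}\operatorname{tr}(A|_{E_j})$. By Lemma 7, along a subsequence there are a fixed $\Lambda$ and pairs with
$$C_n\to C,\qquad J_n-h_\Lambda\le\mathcal I_A(C)+o(1),\qquad|\pi_jx_n|\to\infty\quad(j\in\Lambda).$$
By Lemma 6 we may assume $(R_n,M_n,u_n,B_n)\to(R,M,u,B)$. The limit satisfies $BR=RA$, $C=A+MR$ and the matrix identity in (5).

Let $V=\ker R$. This subspace is $A$-invariant, and $C=A$ on it. The matrix $\lim D_n$ has its spectrum in the closed left half-plane and equals $-A$ on $V$. So $V\subset E_0\oplus E_+$.

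Write $\pi_j=p_j(A)$ with $p_j$ a polynomial. Then $R_n\pi_jx_n=p_j(B_n)u_n$ is bounded, so $V\cap E_j\ne\{0\}$ for $j\in\Lambda$. Simplicity of the eigenvalues forces $E_j\subset V$. Hence $h_\Lambda\le\operatorname{tr}(A|_V)$.

Write $u=(u_1,u_2)$ in $V\oplus V^\perp$. On $V^\perp$, put $S=R^{-2}$ and $x=R^{-1}u_2$. Since $(B+RM)R=RC$, the compression of (5) to $V^\perp$ says that $(V,S,x)$ is admissible. Subtracting the trace of this compression from the full trace gives $|u_1|^2=2\operatorname{tr}(A|_V)$. Therefore
$$\text{cost}\le\tfrac12|M|^2+\tfrac12|u_2|^2=\lim J_n-\operatorname{tr}(A|_V)\le\mathcal I_A(C).$$

**Step 2: $\mathcal I_A(C)$ is at most the cost of any admissible triple with $V\subset E_+$.**

The case $V=\{0\}$ follows from (5) and $h\ge0$. Otherwise $V$ is a sum of some of the $E_j$. Let $V'$ be the complementary spectral subspace of $A$.

Choose a cyclic vector $v$ for $A|_V$. On $V$, put
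$$G=\int_0^\infty(e^{-tA}v)(e^{-tA}v)^*dt,\qquad B_1=G^{-1/2}(A|_V)G^{1/2},\qquad u_1=G^{-1/2}v.$$
Then $B_1+B_1^*=u_1u_1^*$. In $V\oplus V^\perp$, define $u_2=S^{-1/2}x$, $u=(u_1,u_2)$, $N=(D+A)S^{1/2}$, and
$$R=\begin{pmatrix}0&0\\0&S^{-1/2}\end{pmatrix},\qquad B=\begin{pmatrix}B_1&0\\u_2u_1^*&S^{-1/2}A_VS^{1/2}\end{pmatrix}.$$
Then $BR=RA$ and $D=-A+NR$. The matrix
$$\tilde D=-B+RN=\begin{pmatrix}-B_1&0\\-u_2u_1^*&S^{-1/2}D_VS^{1/2}\end{pmatrix}$$
is stable and satisfies $\tilde D+\tilde D^*+R^2+uu^*=0$.

The diagonal blocks of $B$ have disjoint spectra, so $V^\perp$ has a $B$-invariant complement $\tilde V$. Since $R$ maps $V'$ bijectively onto $V^\perp$, we can write $u=\tilde u+Rx'$ with $\tilde u\in\tilde V$ and $x'\in V'$. The vector $\tilde u$ is cyclic for $B|_{\tilde V}$, because $u_1$ is cyclic for $B_1$.

Let $y\in V$ satisfy $|\pi_jy|>n$ for all $E_j\subset V$. Such a $y$ is cyclic for $A|_V$. Define $R_y$ to equal $R$ on $V'$, and on $V$ by
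$$R_y\,p(A)y=p(B)\tilde u\quad\text{for all polynomials }p.$$
This map is well defined and invertible, with $R_yA=BR_y$ and $R_y(y+x')=u$. On each $E_j\subset V$, identified with $\mathbb R$ or $\mathbb C$, it is division by $\pi_jy$ followed by a fixed map. So $R_y=R+O(1/n)$.

Put $D_y=-A+NR_y$. Then $R_yD_yR_y^{-1}=-B+R_yN\to\tilde D$ as $n\to\infty$, uniformly in $y$. So $(D_y,y+x')$ is a pair for large $n$. By continuity of the solution of the Lyapunov equation, $R_yS_yR_y^*\to I$. Consequently $P_y\to R^2$ and $C_y\to C$. By (14),
$$J_y\to\operatorname{tr}A+\tfrac12|N|^2=\text{cost}+\operatorname{tr}(A|_V).$$
For each $n$, the set of points $\pi(y+x')$ has $h=\operatorname{tr}(A|_V)$. This proves Step 2.

**Step 3: general $V$.**

Put $V_+=V\cap E_+$ and $L=V\cap V_+^\perp$, and suppose $L\neq\{0\}$. On $V_+^\perp=L\oplus V^\perp$, let $P=0\oplus S^{-1}$ and $D_0=-C_{V_+}-P$. The subspace $L$ is $D_0$-invariant with imaginary spectrum, and the operator induced on the quotient is stable.

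Let $\sigma$ be the spectral projection of $D_0$ onto $L$, and take $K$ from Lemma 11. Consider the pair $D'=D_0+K\sigma$, $x'=(I-\sigma)x$ in $V_+^\perp$. Nothing has changed modulo $L$, so the compression of $S'$ to $V^\perp$ is $S$. Lemma 10, with $\phi$ the orthogonal projection onto $V^\perp$, gives $P'\ge P$ and
$$|(P'-P)S'^{1/2}|^2=\operatorname{tr}(P'-P)\le2\eta,\qquad x'^*P'x'\le x^*S^{-1}x+2\eta.$$
Since $\sigma$ commutes with $D'$ and $\sigma x'=0$, Lemma 11 gives $|K\sigma S'^{1/2}|^2=O(\eta)$. Also $|(C-A)S'^{1/2}|=|(C-A)S^{1/2}|$, because $C-A$ vanishes on $V$.

Thus $(V_+,S',x')$ is admissible for $C'=C-K\sigma-(P'-P)=C+O(\eta)$. Its cost exceeds the original cost by at most $O(\sqrt\eta)$. Step 2 and lower semicontinuity finish the proof. ∎

### Proof of Corollary 4

(a) Stability of $C$ forces $V=\{0\}$ and $S=\Sigma-\int_0^\infty e^{tC}xx^*e^{tC^*}dt$. The cost is therefore
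$$\tfrac12|(C-A)\Sigma^{1/2}|^2+\tfrac12x^*(S^{-1}-O)x.$$
All small $x$ are admissible. We have $S^{-1}\ge\Sigma^{-1}$, and $S^{-1}\to\Sigma^{-1}$ as $x\to0$. The claim follows.

(b) If $C\ne A$, then $V\neq\mathbb R^d$. By (14), the cost is at least $\operatorname{tr}A_V\ge\min_ja_j\dim E_j$. For a minimising $j$, equality is attained with $V=\bigoplus_{i\ne j}E_i$, $x=0$, $A_VS+SA_V^*=I$ and $C=A-S^{-1}$.

(c) By (b) we may assume $d\ge2$. Let
$$\mathsf K(x)=[x,(A-aI)x,\dots,(A-aI)^{d-1}x],$$
and let $\mathcal F_c$ be the set where its least singular value is at most $c$. In a Jordan basis, $\mathsf K(x)$ is lower triangular Toeplitz, with diagonal $x_1$ and subdiagonal $x_2$.

Suppose $|x|\le\rho$ with $\rho$ large. If $x\in\mathcal F_c$, the determinant gives $|x_1|^d=O(\rho^{d-1})$. Conversely, suppose $|x_2|\asymp\rho$ and $|x_1|\le c'\rho^{1-1/d}$. The lower left minor of order $d-1$ is then $x_2^{d-1}(1+o(1))$, so Cramer's rule gives $x\in\mathcal F_c$ for small $c'$. Hence $h(\mathcal F_c)=(d-1/d)a$ for every $c>0$.

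Let $U=\{C:|C-A|>\varepsilon\}$. Every pair has $J\ge da$. If $J<r$ and $C\in U$, then $|R|$ is bounded below, since $C-A=MR$. On the other hand, the columns $(B-aI)^ju$ of $R\mathsf K(x)$ are bounded. So $\mathcal E(U,r)\subset\mathcal F_c$ for some $c$, and $\Phi(U)\ge a/d$.

The pairs $(-A,x)$ have $J=da$ and $S\le c(I+\mathsf K\mathsf K^*)$. For $x\in\mathcal F_1$, this bounds $|C-A|=|S^{-1}|$ from below. Thus $\Phi(U)=a/d$ for all small $\varepsilon$. Propositions 8 and 14 conclude. ∎

## 7. The shift: proof of Theorem 3

Let $(\tilde A,\tilde\gamma)$ be the joint estimator, that is, the regression of $dX$ on $(X,1)$. Fix $b\in\mathbb R^d$ and put
$$m=-A^{-1}(\gamma+b),\qquad X'=X-m,\qquad W'_t=W_t-bt,\qquad w=W'_T/T.$$
Let $\mathbb P^b$ be the Cameron–Martin shift under which $W'$ is a Brownian motion. Under $\mathbb P^b$, the process $X'$ follows (1), started at $x_0-m$. On $\{|w|\le\delta\}$,
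$$\Big|\frac1T\log\frac{d\mathbb P}{d\mathbb P^b}+\frac{|b|^2}2\Big|\le|b|\delta.\tag{15}$$

Compute $S_T$, $\hat A_T$ and all hatted quantities from $X'$. The time average of $X'$ is $\bar X'=A^{-1}((X'_T-X'_0)/T-w)$. Put $v=S_T^{-1/2}\bar X'$ and $M_T=(\hat A_T-A)S_T^{1/2}$. The normal equations give
$$\tilde A-A=(M_T-wv^*)(I-vv^*)^{-1}S_T^{-1/2},$$
$$\tilde\gamma+\tilde Am=w-(M_T-wv^*)(I-vv^*)^{-1}v.$$

On $\{\hat J\le r\}$, both $M_T$ and $S_T^{-1/2}$ are bounded, by Lemma 6 and (7). So is $\hat RA^{-1}\hat x=\hat B^{-1}\hat u$, because $\hat B$ is bounded and $\det\hat B=\det A\neq0$. If also $|w|\le\delta$, it follows that $v=O(\delta+T^{-1/2})$. For small $\delta$ and large $T$, we obtain
$$|\tilde A-\hat A_T|+|\tilde\gamma+\hat A_Tm|\le c(r,b)\,\delta\quad\text{on }\{\hat J\le r,\ |w|\le\delta\}.\tag{16}$$

Combine (15) and (16) with Propositions 8 and 14 under $\mathbb P^b$. Let $\delta\to0$, and then $r\to\infty$. The upper and lower local rates of $(\tilde A,\tilde\gamma,W_T/T)$ at $(C,g,b)$ both equal $\mathcal I_A(C)+|b|^2/2$ if $g=-Cm$, and $+\infty$ otherwise.

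This triple is exponentially tight. Indeed, $W_T/T$ is exponentially tight. For a given large $r$, any compact set of values of $W_T/T$ is covered by finitely many small balls on which (15) and (16) apply. Proposition 8 controls $\{\hat J>r\}$ on each ball.

So the triple satisfies the full LDP with a good rate function. The contraction principle, with $b=-(Am+\gamma)$, gives the theorem. ∎

## 8. Autoregressions: proof of Theorem 5

Put $\varphi_k=(X_k,\dots,X_{k-p+1})$, $Z_k=(X_k,\dots,X_{k-p})$ and $\Gamma_n=n^{-1}\sum_{k=1}^nZ_kZ_k^*$. For a matrix $\Gamma$ of this size, let $\Gamma^+$ and $\Gamma^-$ be its upper left and lower right blocks of size $dp$. For large $n$, almost surely $\Gamma_n$ lies in
$$\mathcal G=\{\Gamma>0:\ \Gamma^+-\Gamma^-=xx^*\text{ for some }x\},$$
with $x=\varphi_n/\sqrt n$.

A covariance $\Gamma>0$ determines two regressions.

- The *forward* regression, of the first block on the others, has coefficient $\vartheta$ and residual covariance $w$. For $\Gamma_n$, the coefficient is $\hat\theta_n$.
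- The *backward* regression, of the last block on the others, has coefficient $b$ and residual covariance $\Omega$.

With $S=\Gamma^-$, we have $\Gamma^+=\mathcal C_\vartheta S\mathcal C_\vartheta^*+ewe^*$. So membership of $\mathcal G$ is exactly the constraint in Theorem 5. Since $\det\Gamma=\det w\det\Gamma^-=\det\Omega\det\Gamma^+$, the cost in (3) equals
$$\mathcal J(\Gamma)=\tfrac12\big\{\operatorname{tr}\big([I,-\theta]\Gamma[I,-\theta]^*\big)-d-\log\det\Omega\big\}.$$

*Upper bound.* Since the spectral radius is at most one, $\max_{k\le n}|X_k|\le n^c$ outside a superexponentially small event. For $k>p$, the conditional covariance of $Z_k$ given the path up to time $k-p-1$ is a fixed nondegenerate matrix. So for each unit vector $v$,
$$\mathbb P\big(\max_k|v^*Z_k|\le2/n\big)\le(c/n)^{\lfloor n/(p+1)\rfloor}.$$
Using a net of polynomial size, we may therefore also assume $\Gamma_n\ge n^{-3}I$.

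Let $g_\Omega$ be the $\mathcal N(0,\Omega)$ density, and put $q_{b,\Omega}=\prod_{k=1}^ng_\Omega(X_{k-p}-b\varphi_k)$. Let $(\hat b,\hat\Omega)$ be the backward parameters of $\Gamma_n$. The density of $(X_1,\dots,X_n)$ is exactly
$$e^{-n\mathcal J(\Gamma_n)}\,q_{\hat b,\hat\Omega}.$$
On the event above, $\hat b$, $\hat\Omega$ and $\hat\Omega^{-1}$ are polynomially bounded. Hence $q_{\hat b,\hat\Omega}\le2\sum q_{b,\Omega}$, where the sum runs over a deterministic net of polynomial size.

Each term has polynomially bounded integral over that event. To see this, bound the factors with $k\le p$ by their suprema, integrate out $X_1,\dots,X_{n-p}$ in this order, and use the polynomial bound on $\varphi_n$. Thus $\mathbb P(\mathcal J(\Gamma_n)\ge r)\le e^{-nr+o(n)}$ for every $r$, which gives the upper bound.

*Lower bound.* Fix $\Gamma\in\mathcal G$. Write the recursion $X_{k-p}=b\varphi_k+\eta_k$ as $\varphi_{k-1}=\mathcal D\varphi_k+e'\eta_k$, where $e'$ is the inclusion of the last block. Then
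$$\Gamma^+=\mathcal D\Gamma^+\mathcal D^*+e'\Omega e'^*+xx^*.$$
By the companion structure, no left eigenvector of $\mathcal D$ annihilates $e'$. Testing the equation on left eigenvectors shows that $\mathcal D$ has spectral radius less than one.

Define a law $Q$ by drawing $\varphi_n\sim\mathcal N(\sqrt n\,x,I)$ and running the recursion for $k=n,\dots,p+1$, with independent $\eta_k\sim\mathcal N(0,\Omega)$. Then $\varphi_{n-j}$ is $\sqrt n\,\mathcal D^jx$ plus a centred stable autoregression. So, in $Q$-probability,
$$\Gamma_n^+\to\sum_{j\ge0}\mathcal D^j(xx^*+e'\Omega e'^*)\mathcal D^{*j}=\Gamma^+,\qquad\frac1n\sum\eta_k\varphi_k^*\to0,\qquad\frac1n\sum\eta_k\eta_k^*\to\Omega.$$
The terms with $k\le p$ are negligible. Hence $\Gamma_n\to\Gamma$ and $n^{-1}\log(d\mathbb P/dQ)\to-\mathcal J(\Gamma)$ in $Q$-probability. This proves the lower bound, since passing to the lower semicontinuous envelope does not change infima over open sets.

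*Goodness.* The three terms $|(\vartheta-\theta)S^{1/2}|^2$, $\log(1+x^*S^{-1}x)$ and $\operatorname{tr}w-d-\log\det w$ are nonnegative. So on $\{\mathcal J\le r\}$, the quantities $(\vartheta-\theta)S^{1/2}$, $x^*S^{-1}x$ and $w^{-1}$ are bounded. Since $\mathcal C_\theta=\mathcal C_\vartheta-e(\vartheta-\theta)$,
$$\mathcal C_\theta S\mathcal C_\theta^*+ee^*\le c\,(\mathcal C_\vartheta S\mathcal C_\vartheta^*+ewe^*)=c\,(S+xx^*)\le c'S.$$
Iterating gives $S\ge c''\sum_{j<p}\mathcal C_\theta^jee^*\mathcal C_\theta^{*j}$, a fixed positive definite matrix. Hence $\vartheta$ is bounded. ∎
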